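\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{As}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\Sm}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\td}{\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}

\title[Convergence of BS$\Delta$Es to quadratic BSDEs with jumps]
{Convergence of BS$\Delta$Es to quadratic BSDEs with jumps:\\
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Donsker theorem for BSDEs of quadratic-exponential growth. The noise is an arbitrary L\'evy process, approximated by an arbitrary sequence of random walks, and the terminal condition is bounded and measurable. The driver is continuous and satisfies the comparison condition in the jump variable; it need not be convex or locally Lipschitz. Whenever the BSDE has a unique bounded solution, every monotone and consistent backward stochastic difference equation (BS$\Delta$E) of quadratic growth converges to it, as does an explicit truncated scheme. The martingale integrands converge too. For autonomous, monotone, cash-additive recursions we prove the converse: consistency, quadratic growth and uniqueness are all necessary for convergence. Applications include exponential utility maximization under non-convex constraints and iterated zero-utility premiums.
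\end{abstract}

\maketitle

\section{Introduction}
In markets with jumps, indifference prices and many dynamic risk measures solve backward stochastic differential equations (BSDEs) whose drivers are quadratic in the Brownian integrand and exponential in the jump integrand; see Becherer (2006) and Morlais (2009). Their discrete-time counterparts are backward recursions on trees. The convergence theory linking the two covers Lipschitz drivers and, in the absence of jumps, subquadratic ones. There is a real obstruction at quadratic growth, where the obvious recursion can explode although its terminal values are bounded and tend to zero in probability. In this paper we prove convergence in the quadratic case, and we determine exactly which autonomous, monotone, cash-additive recursions converge to a BSDE.

\subsection*{Setting}
Fix $T>0$ and a L\'evy process $X$ in $\R^d$, with augmented natural filtration $(\F_t)$. No moments are required. We write $\nu$ for its L\'evy measure, $\tilde N$ for its compensated jump measure and $\sigma W$ for its Gaussian part, where $W$ is an $m$-dimensional Wiener process and $\sigma$ has rank $m\ge0$. Let $H=\R^m\times L^2(\nu)$. For $h=(z,u)\in H$ put
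\[
\|h\|^2=|z|^2+\int u^2\,\td\nu,\qquad |h|_\infty=\|u\|_{L^\infty(\nu)},
\]
and let $H^\infty=\{h:|h|_\infty<\infty\}$. Let $\mathcal H^2$ be the space of predictable processes $h=(Z,U)$ in $L^2(\td t\times\P;H)$, and set
\[
I_t(h)=\int_0^tZ_s\,\td W_s+\int_{(0,t]\times\R^d}U_s(x)\,\tilde N(\td s\times\td x).
\]
We study the BSDE
\begin{equation}\label{bsde}
Y_t=F+\int_t^Tf(\theta_s,Y_s,h_s)\,\td s-\big(I_T(h)-I_t(h)\big),\qquad t\in[0,T].
\end{equation}
The terminal condition $F$ is bounded and $\F_T$-measurable. The process $\theta$ is predictable, with values in a separable metric space $(\Theta,d_\Theta)$; it may for instance record the time and the whole past of $X$. A \emph{bounded solution} consists of a bounded c\`adl\`ag adapted process $Y$ and an integrand $h\in\mathcal H^2$ for which the driver term lies in $L^1(\td t\times\P)$ and \eqref{bsde} holds. As $Y$ determines $h$, we also call $Y$ the solution. The following class of drivers will turn out to be the natural one.

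\begin{As}\label{A}
The function $f:\Theta\times\R\times H^\infty\to\R$ has these properties.

(i) It is continuous on $\Theta\times\R\times\{|h|_\infty\le R\}$, with the topology of $H$, for every $R$.

(ii) There is an $\alpha>0$, and for every $R$ a constant $C_R$, such that
\[
|f(\theta,y,h)|\le\alpha(1+|y|)+C_R\|h\|^2\qquad\text{if }|y|,|h|_\infty\le R .
\]

(iii) If $u\le u'$, then $f(\theta,y,z,u)\le f(\theta,y,z,u')+\int(u'-u)\,\td\nu$.
\end{As}

Part (iii), which is void without jumps, is the comparison condition of Royer (2006) in the weak form used by Geiss \& Steinicke (2018). Exponential growth in $u$ is allowed. The basic examples are the entropic drivers
\[
q_\gamma(z,u)=\frac\gamma2|z|^2+\frac1\gamma\int(e^{\gamma u}-1-\gamma u)\,\td\nu,\qquad\gamma\ne0 .
\]

\subsection*{Related literature}
For Lipschitz drivers, the convergence of BS$\Delta$Es is due to Briand {\em et al.}~(2001, 2002) in the Brownian case. Madan, Pistorius \& Stadje (2016), whose paper is our starting point, treated square-integrable L\'evy processes and drivers depending on the whole jump integrand. Papapantoleon {\em et al.}~(2023) extended the Lipschitz theory to general martingales. Rates were obtained by Briand {\em et al.}~(2021) and, for compound Poisson approximations, by Liu {\em et al.}~(2024).

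The closest work beyond the Lipschitz case is Cheridito \& Stadje (2013), on Brownian BSDEs with locally Lipschitz drivers of strictly subquadratic growth. They obtain convergence for a suitably chosen approximation of a bounded terminal condition, and for all uniformly bounded approximations when the drivers are convex. Their Example 4.1 exhibits the explosion mentioned above. Faster growth has been handled for regular terminal conditions, by Cheridito \& Stadje (2012) for convex drivers and by Richou (2011) and Chassagneux \& Richou (2016) for Markovian equations. The method of monotone schemes of Barles \& Souganidis (1991), and its path-dependent versions in Zhang \& Zhuo (2014) and Ren \& Tan (2017), likewise work with continuous data. Limits of particular iterated valuations appear in Stadje (2010) and Pelsser \& Salahnejhad Ghalehjooghi (2016). For the continuous-time theory of quadratic BSDEs we refer to Kobylanski (2000) and Barrieu \& El Karoui (2013) and, with jumps, to Morlais (2009), Kazi-Tani {\em et al.}~(2015), El Karoui {\em et al.}~(2016) and Fujii \& Takahashi (2018).

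\subsection*{Contributions}
Theorem~\ref{thm:suff} shows that, under Assumption~\ref{A}, uniqueness for \eqref{bsde} implies convergence. It applies to every sequence of random walks converging to $X$ and to every uniformly bounded sequence of terminal conditions converging to $F$ in probability. It covers all monotone consistent schemes of quadratic growth, and an explicit scheme that is available for every driver. The walks need not have moments, split into a Brownian and a jump part, or satisfy the zero-jump condition of Madan {\em et al.}~(2016).

Theorem~\ref{thm:nec} is the converse. For autonomous, monotone, cash-additive schemes it gives an equivalence of Lax type:
\[
\text{convergence}\iff\text{consistency}+\text{quadratic growth}+\text{uniqueness}.
\]
Thus quadratic growth is exactly the range in which a convergence theorem of this kind can hold. Moreover, if the initial values of such a scheme converge to any strictly monotone functional, then that functional is given by a quadratic BSDE with jumps. Both theorems concern scalar equations with bounded terminal conditions, and neither gives a rate.

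The proof runs as follows. Monotonicity turns quadratic growth into domination by an entropic recursion. After an exponential change of variable, we majorize the scheme by monotone Lipschitz schemes. We first refine the mesh and then let the Lipschitz constant tend to infinity. This produces upper and lower barriers that converge to solutions of \eqref{bsde}, and uniqueness closes the gap between them. For the converse, a failure of quadratic growth is turned into an asymptotic arbitrage.

Several ingredients are borrowed. Exponential transformation and Lipschitz regularization come from the existence proofs of Lepeltier \& San Mart\'in (1997) and Kobylanski (2000). The passage to the monotone limit follows Barlow \& Protter (1990) and Barrieu \& El Karoui (2013). Our notion of convergence for integrands is that of Kuwae \& Shioya (2003) for varying Hilbert spaces, and the arbitrage argument is in the spirit of Dubins \& Savage (1965).

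\subsection*{Contents}
Section~\ref{sec:pre} sets up a calculus for integrands of random walks. Section~\ref{sec:bsdelta} introduces the BS$\Delta$Es and proves the entropic bounds. The main theorems are in Section~\ref{sec:conv} and the examples in Section~\ref{sec:ex}. The appendices contain the proofs of two auxiliary propositions.

\section{Preliminaries}\label{sec:pre}

\subsection{Random walk approximation}
Let $\Delta=T/n$ and $t_i=i\Delta$. Let $\xi^n_1,\dots,\xi^n_n$ be independent with law $G_n$, put $X^n_t=\sum_{t_i\le t}\xi^n_i$, and let $(\F^n_t)$ be the filtration of $X^n$. We assume that
\begin{equation}\label{walk}
X^n\to X\quad\text{a.s.\ in the Skorokhod $J_1$-topology.}
\end{equation}
By Skorokhod's theorems, this can be arranged whenever $X^n_T\to X_T$ in law.

Put $\nu_n=G_n/\Delta$ and let $\|\cdot\|_n$ be the norm of $L^2(\nu_n)$. We write $G_n\varphi$ and $\nu_n(\varphi)$ for integrals, and $\varphi^\circ=\varphi-G_n\varphi$. Let $\D=\{\psi\in C_c^\infty(\R^d):\psi(0)=0\}$. The classical convergence criterion (Jacod \& Shiryaev (2003), Chapter VII) shows that $\sup_n\nu_n(1\wedge|x|^2)<\infty$, that $\nu_n(\psi)$ converges for every $\psi\in\D$, and that
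\begin{equation}\label{gen}
\nu_n(\psi)\to\tfrac12\operatorname{tr}\big(\sigma^\top\nabla^2\psi(0)\sigma\big)+\nu(\psi)\qquad\text{if }\psi\in\D,\ \nabla\psi(0)=0 .
\end{equation}
The discrete analogue of $H$ is $H_n=\{h\in L^2(G_n):G_nh=0\}$, with the norm $\|\cdot\|_n$. Discrete processes are always $(\F^n_t)$-adapted and constant on each $[t_i,t_{i+1})$. For an $H_n$-valued discrete process $h$ set
\[
I^n_t(h)=\sum_{t_{i+1}\le t}h_{t_i}(\xi^n_{i+1}),\qquad\text{so that}\quad\E[I^n_T(h)^2]=\E\int_0^T\|h_t\|_n^2\,\td t .
\]

\begin{lemma}\label{lem:test}
For $\psi\in\D$ put $J\psi=(\sigma^\top\nabla\psi(0),\psi)$. Then $J\D$ is dense in $H$, and $I^n_t(\psi^\circ)\to I_t(J\psi)$ in $L^2$ for every $t$.
\end{lemma}
\begin{proof}
Functions vanishing near $0$ approximate the elements $(0,u)$, and linear functions cut off close to $0$ approximate the elements $(z,0)$. This proves density.

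Suppose that $\psi$ equals a linear function $l$ near $0$. By \eqref{walk} and Corollary VI.2.8 in Jacod \& Shiryaev (2003),
\[
\sum_{t_i\le t}\psi(\xi^n_i)\to l(X_t)+\sum_{s\le t}(\psi-l)(X_s-X_{s-})\quad\text{a.s.}
\]
The limit differs from $I_t(J\psi)$ by a constant. The fourth moments of the left-hand side are bounded, because $\psi$, $\nu_n(\psi)$ and $\nu_n(\psi^2)$ are. Hence the centred sums converge in $L^2$. A general $\psi\in\D$ differs by at most $\varepsilon(1\wedge|x|)$ from such a function with the same gradient at $0$, and the isometries complete the proof.
\end{proof}

The maps $h\mapsto T^{-1/2}I^n_T(h)$ and $h\mapsto T^{-1/2}I_T(h)$ embed $H_n$ and $H$ isometrically in $L^2(\P)$. We may therefore \emph{regard $H$ and all $H_n$ as subspaces of one separable Hilbert space $\K$}, whose norm we denote by $\|\cdot\|$. By Lemma~\ref{lem:test}, $\psi^\circ\to J\psi$ in $\K$, and every $h\in H$ is a limit of elements $h_n\in H_n$. Since $G_n\psi=O(\Delta)$, the convergence $h_n\to h$ is equivalent to
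\begin{equation}\label{intrinsic}
\|h_n-\psi\|_n\to\|h-J\psi\|\qquad\text{for all }\psi\in\D .
\end{equation}
In particular it depends only on the laws $G_n$. For $\varphi_n\in L^2(G_n)$ and $(y,h)\in\R\times H$ we write
\[
\varphi_n\lto(y,h)\qquad\text{if }G_n\varphi_n\to y\text{ and }\varphi_n^\circ\to h .
\]

Call $\Lambda:\R\to\R$ \emph{regular} if it is smooth and its first three derivatives are bounded. When all arguments stay in a compact interval, a function that is smooth near this interval is tacitly replaced by a regular extension. For $h=(z,u)$ put
\begin{align*}
\Lambda_yh&=\big(\Lambda'(y)z,\ \Lambda(y+u)-\Lambda(y)\big),\\
\Gamma_\Lambda(y,h)&=\tfrac12\Lambda''(y)|z|^2+\int\big(\Lambda(y+u)-\Lambda(y)-\Lambda'(y)u\big)\,\td\nu .
\end{align*}

\begin{lemma}\label{lem:sup}
{\rm(i)} If $\Lambda$ is regular and $\varphi_n\lto(y,h)$, then
\[
\Lambda(\varphi_n)\lto(\Lambda(y),\Lambda_yh),\qquad\Delta^{-1}\big(G_n\Lambda(\varphi_n)-\Lambda(G_n\varphi_n)\big)\to\Gamma_\Lambda(y,h).
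\]

{\rm(ii)} If $\varphi_n\lto(y,h)$ and the $\varphi_n$ take values in $[a,b]$, then so do $y$ and $y+u$, $\nu$-a.e. Conversely, if $y$ and $y+u$ take values in $[a,b]$ and $\varepsilon>0$, there are $\varphi_n\lto(y,h)$ with values in $[a-\varepsilon,b+\varepsilon]$.
\end{lemma}
\begin{proof}
(i) Let $D_1(y,v)=\Lambda(y+v)-\Lambda(y)$ and $D_2(y,v)=D_1(y,v)-\Lambda'(y)v$. With $y_n=G_n\varphi_n$, the two quantities to be studied are $D_1(y_n,\varphi_n^\circ)^\circ$ and $\nu_n(D_2(y_n,\varphi_n^\circ))$. For $\psi\in\D$ both functions $D_j(y,\psi)$ belong to $\D$, so Lemma~\ref{lem:test} and \eqref{gen} give
\[
D_1(y,\psi)^\circ\to\Lambda_yJ\psi,\qquad\nu_n(D_2(y,\psi))\to\Gamma_\Lambda(y,J\psi).
\]
Moreover,
\begin{align*}
|D_1(y',v')-D_1(y,v)|&\le C\big(|v'-v|+|y'-y||v|\big),\\
|D_2(y',v')-D_2(y,v)|&\le C\big((|v|+|v'|)|v'-v|+|y'-y|v^2\big).
\end{align*}
Now apply \eqref{intrinsic} and the Cauchy--Schwarz inequality, and let $J\psi\to h$.

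(ii) For the first assertion apply (i) to a regular function whose zero set is $[a,b]$. For the second, take any sequence $\varphi_n\lto(y,h)$ and compose it with a regular function that is the identity near $[a,b]$ and has values in $[a-\varepsilon,b+\varepsilon]$.
\end{proof}

Put $\Ent_\gamma(\varphi)=\gamma^{-1}\log G_ne^{\gamma\varphi}$. Part (i) implies that, for uniformly bounded $\varphi_n\lto(y,h)$,
\begin{equation}\label{entlim}
\Delta^{-1}\big(\Ent_\gamma(\varphi_n)-G_n\varphi_n\big)\to q_\gamma(h).
\end{equation}

\subsection{Convergence of semimartingales}
Let $\Sm$ be the space of processes
\[
V_t=V_0-\int_0^ta_s\,\td s+I_t(h),
\]
with $V_0\in\R$, $h\in\mathcal H^2$ and a predictable $a\in L^1(\td t\times\P)$. We call $a$ the \emph{drift} and $h$ the \emph{integrand} of $V$. Note the sign: $a\le c$ means that $V_t+ct$ is a submartingale. If $h=(Z,U)$, the jumps of $V$ are $U_t(X_t-X_{t-})$. Hence, if $V$ takes values in a closed set, so does $V_t+U_t(x)$, for $\td t\times\P\times\nu$-a.e.\ $(t,\omega,x)$.

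Let $\Sm_n$ be the space of square-integrable discrete processes. For $V\in\Sm_n$ let $\varphi_{t_i}(x)$ be the value that $V_{t_{i+1}}$ takes when $\xi^n_{i+1}=x$, the earlier steps being fixed. We call $\varphi_{t_i}$ the \emph{continuation function}. Then
\[
V_{t_{i+1}}=V_{t_i}-a_{t_i}\Delta+h_{t_i}(\xi^n_{i+1}),\qquad a_{t_i}=\Delta^{-1}(V_{t_i}-G_n\varphi_{t_i}),\quad h_{t_i}=\varphi_{t_i}^\circ,
\]
which defines the drift and the integrand in discrete time.

Through the triplet $(V_0,a,h)$, the space $\Sm$ and all $\Sm_n$ are subspaces of
\[
\R\times L^1(\td t\times\P)\times L^2(\td t\times\P;\K).
\]
We write $\|V\|_*$ for the sum of the three norms and call convergence in $\|\cdot\|_*$ \emph{strong}. By Doob's inequality, $\E\sup_t|V_t|\le2\|V\|_*$ for $V$ in $\Sm$ or in $\Sm_n$.

We use one result on weak convergence of filtrations (Coquet {\em et al.}~(2001), Proposition 2 and Remark 1). Since the $X^n$ have independent increments and \eqref{walk} holds, if $\zeta^n\to\zeta$ in $L^1$ and $\zeta$ is $\F_T$-measurable, then
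\begin{equation}\label{cms}
\E[\zeta^n|\F^n_\cdot]\to\E[\zeta|\F_\cdot]\quad\text{in probability in the $J_1$-topology.}
\end{equation}

\begin{lemma}\label{lem:proc}
{\rm(i)} Every $h\in\mathcal H^2$ is the limit in $L^2(\td t\times\P;\K)$ of $H_n$-valued discrete processes. Every real predictable process in $L^2(\td t\times\P)$ is the $L^2$-limit of real discrete processes.

{\rm(ii)} Let $V^n\in\Sm_n$ converge strongly to $V\in\Sm$. Then $I^n_t(h^n)\to I_t(h)$ in $L^2$ and $V^n_t\to V_t$ in $L^1$ for each $t$, and $V^n\to V$ in probability in the $J_1$-topology.

{\rm(iii)} In the situation of {\rm(ii)}, $\Lambda(V^n)\to\Lambda(V)$ strongly for every regular $\Lambda$.
\end{lemma}
\begin{proof}
Consider $k_t=1_{(s,s']}(t)\zeta(X)J\psi$, where $\psi\in\D$ and $\zeta$ is a bounded continuous function of finitely many values of the path at times not later than $s$. Finite sums of such processes are dense in $\mathcal H^2$. Put $k^n_{t_i}=1_{(s,s']}(t_{i+1})\zeta(X^n)\psi^\circ$. By Lemma~\ref{lem:test}, $k^n\to k$ in $L^2(\td t\times\P;\K)$ and $I^n_t(k^n)\to I_t(k)$ in $L^2$. This gives (i), the real case being the same.

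If $h^n\to h$, the isometries give $\limsup_n\|I^n_t(h^n)-I_t(h)\|_{L^2}\le2\|h-k\|_{\mathcal H^2}$ for every such finite sum $k$. The integrated drifts converge uniformly in $t$, in $L^1$, to a continuous process. Together with \eqref{cms} this proves (ii).

For (iii), pass to a subsequence along which $\varphi^n_t\lto(V_t,h_t)$ and $a^n_t\to a_t$ for a.e.\ $(t,\omega)$. The process $\Lambda(V^n)$ has integrand $\Lambda(\varphi^n)^\circ$ and drift
\[
\frac{\Lambda(G_n\varphi^n+\Delta a^n)-\Lambda(G_n\varphi^n)}\Delta-\frac{G_n\Lambda(\varphi^n)-\Lambda(G_n\varphi^n)}\Delta .
\]
By Lemma~\ref{lem:sup} these converge a.e.\ to $\Lambda_Vh$ and $\Lambda'(V)a-\Gamma_\Lambda(V,h)$. By It\^o's formula, the limits are the integrand and the drift of $\Lambda(V)$. The two sequences are dominated by $C\|h^n\|$ and $C(|a^n|+\|h^n\|^2)$, so Vitali's theorem applies.
\end{proof}

\begin{lemma}\label{lem:energy}
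Let $V,V'$ both lie in $\Sm$ or both in $\Sm_n$. Suppose that $V_T=V'_T$, that $|V|,|V'|\le B$, and that the drifts satisfy $a,a'\le B$. Then
\[
\E\int_0^T\|h_t-h'_t\|^2\,\td t\le C\,\E\Big[\sup_t|V_t-V'_t|^2\Big]^{1/2},\qquad\E\int_0^T|a_t|\,\td t\le C,
\]
where $C$ depends only on $B$ and $T$.
\end{lemma}
\begin{proof}
The increasing process $A_t=\int_0^t(B-a_s)\,\td s$ satisfies $\E[A_T-A_t|\F_t]\le B':=B(T+2)$; in the discrete case use $\F^n_t$ and grid times. This proves the second bound, and it gives $\E A_T^2\le2B'\,\E A_T\le2B'^2$. The same holds for $A'$. Expanding the square of $V-V'$ yields
\[
\E\int_0^T\|h-h'\|^2\,\td t\le2\E\int_0^T(V-V')(a-a')\,\td t\le2\E\Big[\sup_t|V_t-V'_t|\,(A_T+A'_T)\Big],
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{BS$\Delta$Es}\label{sec:bsdelta}

\subsection{Formulation}
Fix $\Theta$-valued discrete processes $\theta^n$ that converge to $\theta$ in $\td t\times\P$-measure. A \emph{scheme} is a sequence of maps
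\[
\Phi_n(\theta,\varphi)=G_n\varphi+\Delta f_n(\theta,\varphi),\qquad\theta\in\Theta,\ \varphi\in L^\infty(G_n).
\]
Each $f_n$ is Borel for the $L^2(G_n)$-topology and bounded on the sets $\Theta\times\{\|\varphi\|_\infty\le R\}$. Given a bounded $\F^n_T$-measurable $F^n$, the \emph{solution} $Y^n$ is defined by $Y^n_T=F^n$ and $Y^n_{t_i}=\Phi_n(\theta^n_{t_i},\varphi^n_{t_i})$, where $\varphi^n$ is the continuation function of $Y^n$. Equivalently, it solves the BS$\Delta$E
\begin{equation}\label{bsdelta}
Y^n_{t_i}=F^n+\sum_{j=i}^{n-1}f_n(\theta^n_{t_j},\varphi^n_{t_j})\Delta-\sum_{j=i}^{n-1}h^n_{t_j}(\xi^n_{j+1}).
\end{equation}
The last sum contains the Brownian term, the jump term and the orthogonal martingale of the usual formulation. The driver may depend on all three.

We say that $(F^n)$ \emph{approximates} $F$ if the $F^n$ are $\F^n_T$-measurable, uniformly bounded, and converge to $F$ in probability. By \eqref{cms}, $F^n=\E[F|\F^n_T]$ is always such a sequence.

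\begin{definition}
We consider the following properties of a scheme.
\begin{itemize}
\item[(M)] \emph{Monotonicity.} If $\varphi\le\varphi'$, then $\Phi_n(\theta,\varphi)\le\Phi_n(\theta,\varphi')$.
\item[(Q)] \emph{Quadratic growth.} There is an $\alpha>0$, and for every $R$ there are $C_R$ and $n_R$, such that for all $\theta$
\[
|f_n(\theta,\varphi)|\le\alpha(1+|G_n\varphi|)+C_R\|\varphi^\circ\|^2\qquad\text{if }\|\varphi\|_\infty\le R,\ n\ge n_R .
\]
\item[(C)] \emph{Consistency with $f$.} If $\theta_n\to\theta$, $\varphi_n\lto(y,h)$ and $\sup_n\|\varphi_n\|_\infty<\infty$, then $f_n(\theta_n,\varphi_n)\to f(\theta,y,h)$.
\end{itemize}
The scheme is \emph{autonomous} if $\Phi_n$ does not depend on $\theta$. It is \emph{cash-additive} if $\Phi_n(\theta,\varphi+c)=\Phi_n(\theta,\varphi)+c$ for constants $c$.
\end{definition}

By Lemma~\ref{lem:sup}(ii), a sequence as in (C) that is given only along a subsequence can be completed, so (C) also applies along subsequences. The \emph{reflected} scheme $-\Phi_n(\theta,-\varphi)$ inherits all the properties above, with limit driver $-f(\theta,-y,-h)$. This reflection also preserves Assumption~\ref{A}.

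\subsection{Numerical stability}
In Example 4.1 of Cheridito \& Stadje (2013) the scheme satisfies (Q) and (C) with $f(z)=z^2$, and $Y^n_0\to\infty$ for a sequence approximating $F=0$. The next lemma shows why this cannot happen under (M).

\begin{lemma}\label{lem:ent}
Assume {\rm(M)} and {\rm(Q)}.

{\rm(i)} If $|F^n|\le M$, then $1+|Y^n|\le(1+M)e^{\alpha T}$ for all large $n$.

{\rm(ii)} For every $R$ there is a $\gamma>0$ such that, for $n\ge n_R$ and $\|\varphi\|_\infty\le R$,
\[
e_--2\alpha(1+|e_-|)\Delta\le\Phi_n(\theta,\varphi)\le e_++2\alpha(1+|e_+|)\Delta,\qquad e_\pm=\Ent_{\pm\gamma}(\varphi).
\]
\end{lemma}
\begin{proof}
(i) If $|\varphi|\le r\le(1+M)e^{\alpha T}$, comparison with the constants $\pm r$ gives $1+|\Phi_n(\theta,\varphi)|\le(1+\alpha\Delta)(1+r)$ for large $n$. Now use backward induction.

(ii) Let $C=C_R\vee1$, $\delta=1/(4C)$ and $\gamma=8C$. For all real $s$,
\begin{equation}\label{elem}
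s\vee(-\delta)+C\big(s\vee(-\delta)\big)^2\le(e^{\gamma s}-1)/\gamma .
\end{equation}
For $s\ge-\delta$ this is the inequality $e^x\ge1+x+x^2/8$, valid for $x=\gamma s\ge-2$. For $s<-\delta$ the left-hand side is $-3/(16C)<-1/\gamma$.

Put $v=(\varphi-e_+)\vee(-\delta)$. Since $G_ne^{\gamma(\varphi-e_+)}=1$, \eqref{elem} gives $G_nv+CG_nv^2\le0$. In particular $-\delta\le G_nv\le0$. As $\varphi\le e_++v\le R$, properties (M) and (Q) imply
\[
\Phi_n(\theta,\varphi)\le\Phi_n(\theta,e_++v)\le e_++G_nv+CG_nv^2+\alpha(1+\delta+|e_+|)\Delta .
\]
This proves the upper bound. The lower bound follows by reflection.
\end{proof}

Consequently there is a constant $c$, independent of $n\ge n_R$, with the following property. For any $V\in\Sm_n$ with $|V|\le R$ and continuation function $\varphi$,
\begin{equation}\label{drift}
\begin{aligned}
V_{t_i}\le\Phi_n(\theta^n_{t_i},\varphi_{t_i})\text{ for all }i&\implies\text{the drift of $e^{\gamma V}$ is at most $c$},\\
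V_{t_i}\ge\Phi_n(\theta^n_{t_i},\varphi_{t_i})\text{ for all }i&\implies\text{the drift of $e^{-\gamma V}$ is at most $c$}.
\end{aligned}
\end{equation}

\subsection{Lipschitz drivers}
We need a version of the theorem of Madan {\em et al.}~(2016) that holds for arbitrary walks and for drivers depending on the whole continuation function. It does not require monotonicity. A direct proof is given in Appendix~\ref{app:lip}.

\begin{prop}\label{prop:lip}
Let $g_n:\Theta\times\R\times\K\to\R$ be $L$-Lipschitz, with $|g_n(\theta,0,0)|\le L$, and let $g_n\to g$ pointwise on $\Theta\times\R\times H$. Let $\zeta^n\in L^2(\F^n_T)$ converge in $L^2$ to $\zeta\in L^2(\F_T)$. Then the solutions of \eqref{bsdelta} with drivers $g_n(\theta,G_n\varphi,\varphi^\circ)$ and terminal values $\zeta^n$ converge strongly to the square-integrable solution of the BSDE with driver $g$ and terminal value $\zeta$.
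\end{prop}

\subsection{An explicit scheme}\label{ssec:explicit}
To evaluate a given driver $f$ on a tree, we extract a pair $(z,u)$ from an element of $H_n$. Choose $w_n=(w_n^1,\dots,w_n^m)\in H_n^m$ such that $w^l_n\to(\mathbf e_l,0)$, where $\mathbf e_l$ is the $l$-th unit vector, and $\|w_n\|_\infty\to0$. Such a choice exists by Lemma~\ref{lem:sup}(ii) and a diagonal argument. Next choose finite families $\mathcal P_n$ of disjoint Borel sets $B$, with $0<\nu(B)<\infty$, for which the averaging operators
\[
u_n(\varphi)=\sum_{B\in\mathcal P_n}\frac{\nu_n(\varphi1_B)}{\nu_n(B)\vee\nu(B)}\,1_B
\]
satisfy $u_n(\psi)\to\psi$ in $L^2(\nu)$ for all $\psi\in\D$. For instance, cover $\{1/j\le|x|\le j\}$, up to a $\nu$-null set, by $\nu$-continuity sets of sufficiently small diameter. Then let $j=j(n)\to\infty$ so slowly that $\nu_n(B)/\nu(B)\to1$ uniformly over the cells.

The operator $u_n$ is positive, and it is a contraction from $L^p(\nu_n)$ to $L^p(\nu)$ for $p=1,2,\infty$. The maps
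\[
\Pi_n:H_n\to H,\qquad\Pi_nh=\big(\nu_n(w_nh),\,u_n(h)\big),
\]
are therefore uniformly bounded, and by \eqref{intrinsic} we have $\Pi_nh_n\to h$ whenever $h_n\to h$. Finally, take $L_n\to\infty$ with $L_n(\|w_n\|_\infty+\sqrt\Delta)\to0$, and write $[s]_L=(-L)\vee s\wedge L$. The \emph{explicit scheme} has the driver
\begin{equation}\label{explicit}
f_n(\theta,\varphi)=\big[f(\theta,G_n\varphi,\Pi_n\varphi^\circ)\big]_{L_n}.
\end{equation}
For the walk with steps $\pm\sqrt\Delta$ one may take $w_n(x)=x$. This gives the usual explicit binomial scheme, with the values of the driver truncated at a level $L_n=o(\sqrt n)$.

The explicit scheme need not be monotone. The next result, proved in Appendix~\ref{app:explicit}, makes up for this.

\begin{prop}\label{prop:explicit}
{\rm(i)} If $f$ satisfies Assumption~\ref{A}, the explicit scheme lies between two schemes $\Phi^-_n\le\Phi^+_n$ that satisfy {\rm(M)}, {\rm(Q)} and {\rm(C)}. They are autonomous and cash-additive if $f$ depends only on $h$.

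{\rm(ii)} Conversely, if a scheme satisfies {\rm(M)}, {\rm(Q)} and {\rm(C)}, then $f$ satisfies Assumption~\ref{A}.
\end{prop}

\section{Convergence}\label{sec:conv}
We can now state the main results. Let $d_S$ denote the Skorokhod metric.

\begin{theorem}\label{thm:suff}
Let $f$ satisfy Assumption~\ref{A}. Consider any scheme satisfying {\rm(M)}, {\rm(Q)} and {\rm(C)}, or the explicit scheme \eqref{explicit}. For every bounded $F$ the BSDE \eqref{bsde} has a bounded solution $(Y,h)$. If this solution is unique, then $Y^n\to Y$ strongly for every sequence $(F^n)$ approximating $F$. In particular,
\[
Y^n_0\to Y_0,\qquad\E[d_S^2(Y^n,Y)]\to0,\qquad\E\int_0^T\|\Pi_nh^n_t-h_t\|^2\,\td t\to0 .
\]
\end{theorem}

\begin{theorem}\label{thm:nec}
Let $(\Phi_n)$ be an autonomous, monotone, cash-additive scheme.

{\rm(i)} For a Borel function $f:H^\infty\to\R$ the following are equivalent.
\begin{itemize}
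\item[(a)] For every bounded $F$ and every sequence approximating it, $Y^n$ converges in probability in the $J_1$-topology to a bounded solution of \eqref{bsde}.
\item[(b)] The scheme satisfies {\rm(Q)} and {\rm(C)}, and for every bounded $F$ the BSDE \eqref{bsde} has at most one bounded solution.
\end{itemize}

{\rm(ii)} Suppose only that $Y^n_0$ converges to a real number $\mathcal E(F)$ for every bounded $F$ and every sequence approximating it. Suppose also that $\mathcal E(F)<\mathcal E(F')$ whenever $F\le F'$ and $\P(F<F')>0$. Then {\rm(a)} and {\rm(b)} hold for some $f$.
\end{theorem}

Together with Proposition~\ref{prop:explicit}, this identifies all the BSDEs that can arise.

\begin{cor}
A Borel function $f:H^\infty\to\R$ satisfies {\rm(a)} for some autonomous, monotone, cash-additive scheme if and only if it satisfies Assumption~\ref{A} and bounded solutions of \eqref{bsde} are unique. This class does not depend on the choice of the random walks.
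\end{cor}

Theorem~\ref{thm:suff} rests on the following construction of barriers, which is carried out in Section~\ref{ssec:barrier}. Theorem~\ref{thm:nec} is proved in Section~\ref{ssec:nec}.

\begin{prop}\label{prop:barrier}
Assume {\rm(M)}, {\rm(Q)} and {\rm(C)}, and let $(F^n)$ approximate $F$, with $|F^n|\le M$. Put $R=1+(1+M)e^{3\alpha T}$ and take $\gamma$ from Lemma~\ref{lem:ent}. Every subsequence has a further subsequence along which there are $\overline Y^n\in\Sm_n$ with the following properties:
\begin{itemize}
\item $\overline Y^n_T=F^n$ and $Y^n\le\overline Y^n\le R$;
\item the drifts of $\exp(\gamma\overline Y^n)$ are bounded above, uniformly in $n$;
\item $\overline Y^n$ converges strongly to a bounded solution of \eqref{bsde}.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
In both cases $\Phi^-_n\le\Phi_n\le\Phi^+_n$, where $\Phi^\pm$ satisfy (M), (Q) and (C) with a common $\alpha$. Hence $\Phi$ satisfies (Q) and (C), and by backward induction $Y^n$ lies between the solutions for $\Phi^-$ and $\Phi^+$. It suffices to prove that every subsequence has a further subsequence along which $Y^n\to Y$ strongly.

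Apply Proposition~\ref{prop:barrier} to $\Phi^+$ and to the reflection of $\Phi^-$. We obtain processes
\[
-R\le\underline Y^n\le Y^n\le\overline Y^n\le R
\]
such that $\underline Y^n$ and $\overline Y^n$ converge strongly to bounded solutions. This proves existence. Under uniqueness both limits equal $Y$. Since $\overline Y^n-\underline Y^n\in\Sm_n$,
\[
\E\sup_t|\overline Y^n_t-Y^n_t|\le2\|\overline Y^n-\underline Y^n\|_*\to0 .
\]

Let $\Lambda(y)=e^{\gamma y}$, with the $\gamma$ that belongs to $\Phi^+$. By \eqref{drift}, the drifts of $\Lambda(Y^n)$ are bounded above. Lemma~\ref{lem:energy} shows that they are bounded in $L^1$, and that the difference between the integrands of $\Lambda(Y^n)$ and $\Lambda(\overline Y^n)$ tends to zero in $L^2$. By Lemma~\ref{lem:proc}(iii), the integrands $\Lambda(\varphi^n)^\circ$ therefore converge in $L^2$ to $\Lambda_Yh$. Also $G_n\Lambda(\varphi^n)-\Lambda(Y^n)$ is $O(\Delta)$ in $L^1(\td t\times\P)$.

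Along a subsequence we thus have $\Lambda(\varphi^n_t)\lto(\Lambda(Y_t),\Lambda_{Y_t}h_t)$ and $\theta^n_t\to\theta_t$ for a.e.\ $(t,\omega)$. Lemma~\ref{lem:sup}, applied to $\Lambda^{-1}$, gives
\begin{equation}\label{phiconv}
\varphi^n_t\lto(Y_t,h_t)\quad\text{a.e.}
\end{equation}
By (C), $f_n(\theta^n_t,\varphi^n_t)\to f(\theta_t,Y_t,h_t)$ a.e. Finally, $\|h^n\|\le C\|\Lambda(\varphi^n)^\circ\|$ and $|f_n(\theta^n,\varphi^n)|\le C(1+\|h^n\|^2)$, so Vitali's theorem gives strong convergence. The remaining assertions follow from Lemma~\ref{lem:proc}(ii), the bound $|Y^n|\le R$ and the properties of $\Pi_n$.
\end{proof}

\subsection{Construction of the barriers}\label{ssec:barrier}
We prove Proposition~\ref{prop:barrier} in four steps. Throughout, $n$ is large. By Proposition~\ref{prop:explicit}(ii), $f$ satisfies Assumption~\ref{A}. Put $\Lambda(y)=e^{\gamma y}$, $p_\pm=e^{\pm\gamma R}$ and
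\[
\mathcal J=[e^{-\gamma(R-1)},e^{\gamma(R-1)}],\qquad\mathcal A=\{(p,(z,u))\in\R\times H:\ p\in\mathcal J,\ p+u\in\mathcal J\ \nu\text{-a.e.}\}.
\]
The set $\mathcal A$ is closed. Each $(p,k)\in\mathcal A$ can be written uniquely as $(\Lambda(y),\Lambda_yh)$, and we define the transformed driver
\[
g(\theta,p,k)=\Lambda'(y)f(\theta,y,h)-\Gamma_\Lambda(y,h).
\]
It is continuous on $\Theta\times\mathcal A$ and satisfies $|g|\le C(1+\|k\|^2)$ there. Suppose that $\theta_n\to\theta$ and $\psi_n\lto(p,k)\in\mathcal A$, with $p_-\le\psi_n\le p_+$. Then (C) and Lemma~\ref{lem:sup}, applied first to $\Lambda^{-1}$ and then to $\Lambda$, give
\begin{equation}\label{gcons}
\Delta^{-1}\big\{\Lambda\big(\Phi_n(\theta_n,\Lambda^{-1}(\psi_n))\big)-G_n\psi_n\big\}\to g(\theta,p,k).
\end{equation}

\medskip
\emph{Step 1: monotone Lipschitz majorants.}
Let $\rho$ be a non-decreasing regular function with $\rho(p)\le p\wedge p_+$ for all $p$, and $\rho(p)=p$ for $p\le e^{\gamma(R-1/2)}$. For $\psi\in L^2(G_n)$ put
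\[
\Psi_n(\theta,\psi)=\begin{cases}\Lambda\big(\Phi_n(\theta,\Lambda^{-1}(\rho(\psi)))\big)&\text{if }\psi\ge p_-,\\-\infty&\text{otherwise.}\end{cases}
\]
This map is monotone on the whole of $L^2(G_n)$. Its driver is
\[
g_n(\theta,p,k)=\Delta^{-1}\big(\Psi_n(\theta,p+k)-p\big),\qquad(p,k)\in\R\times H_n .
\]
Let $\kappa(p)=3\alpha p(\gamma+|\log p|)$ on $[p_-,p_+]$, extended continuously by constants. The function $\kappa$ is bounded and Lipschitz, so $p+\Delta\kappa(p)$ is increasing for large $n$. Lemma~\ref{lem:ent}(ii) gives $\Psi_n(\theta,\psi)\le\tilde p+\Delta\kappa(\tilde p)$, where $\tilde p=G_n\rho(\psi)\le G_n\psi$. Hence $g_n(\theta,p,k)\le\kappa(p)$.

For $K\in\mathbb N$ and $(\theta,p,k)\in\Theta\times\R\times\K$ define
\begin{equation}\label{supconv}
g_{n,K}(\theta,p,k)=\kappa(p)\wedge\sup\big\{g_n(\theta',p',k')-K\big(d_\Theta(\theta,\theta')+|p-p'|+\|k-k'\|\big)\big\},
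\end{equation}
with the supremum taken over $(\theta',p',k')\in\Theta\times\R\times H_n$. These functions decrease in $K$ and dominate $g_n$. For fixed $K$ they are Lipschitz uniformly in $n$, and $-\gamma\alpha\le g_{n,K}(\theta,1,0)\le\kappa(1)$.

The operator $\Psi_{n,K}(\theta,\psi)=G_n\psi+\Delta g_{n,K}(\theta,G_n\psi,\psi^\circ)$ is again monotone. Indeed, it is the minimum of $G_n\psi+\Delta\kappa(G_n\psi)$ and
\[
\sup_{\theta'\in\Theta,\ \chi\in L^2(G_n)}\big\{\Psi_n(\theta',\psi+\chi)-G_n\chi-K\Delta\big(d_\Theta(\theta,\theta')+|G_n\chi|+\|\chi^\circ\|\big)\big\},
\]
and both expressions are monotone in $\psi$.

Let $P^{n,K}$ be the solution for $\Psi_{n,K}$ with terminal value $\Lambda(F^n)$. By Lemma~\ref{lem:ent}(i), $\Lambda(Y^n)$ takes values in $\mathcal J$, so it is the solution for $\Psi_n$. Backward induction gives
\begin{equation}\label{order}
\Lambda(Y^n)\le P^{n,K+1}\le P^{n,K}.
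\end{equation}
For $p=\Lambda(r)$ with $r\ge0$ we have $p+\Delta\kappa(p)\le\Lambda(r+3\alpha(1+r)\Delta)$. Iterating from $r=M$ gives $P^{n,K}\le\Lambda(R-1)$. Thus $P^{n,K}$ takes values in $\mathcal J$.

The drift of $P^{n,K}$ is at most $\sup\kappa$. Since $\Psi_{n,K}\ge\Psi_n$, the second line of \eqref{drift} applies to $\Lambda^{-1}(P^{n,K})$. We conclude that, for a constant $c$ independent of $n$ and $K$,
\begin{equation}\label{twosided}
\text{the drifts of $P^{n,K}$ and of $1/P^{n,K}$ are at most $c$.}
\end{equation}

\medskip
\emph{Step 2: the limit $n\to\infty$.}
By the Arzel\`a--Ascoli theorem we may pass to a subsequence along which $g_{n,K}\to g^K$ pointwise on the separable space $\Theta\times\R\times H$, for every $K$. By Proposition~\ref{prop:lip}, $P^{n,K}$ converges strongly to the solution $(P^K,k^K)$ of the BSDE with driver $g^K$ and terminal value $\Lambda(F)$. The processes $P^K$ decrease in $K$ and take values in $\mathcal J$, so $(P^K_t,k^K_t)\in\mathcal A$ a.e. By \eqref{twosided} and Lemma~\ref{lem:proc}(iii), the drifts of $P^K$ and $1/P^K$ are at most $c$.

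\medskip
\emph{Step 3: the limit of the drivers.}
We claim that $g\le g^K\le\sup\kappa$ on $\Theta\times\mathcal A$, and that
\begin{equation}\label{gK}
g^K(\theta,p_K,k_K)\to g(\theta,p,k)\qquad\text{whenever }(p_K,k_K)\to(p,k)\text{ in }\mathcal A .
\end{equation}
Given $(p,k)\in\mathcal A$, Lemma~\ref{lem:sup}(ii) provides $\psi_n\lto(p,k)$ with $\psi_n\ge p_-$ and $\rho(\psi_n)=\psi_n$. Evaluate the inequality $g_n\le g_{n,K}$ at $(\theta,G_n\psi_n,\psi_n^\circ)$ and use \eqref{gcons}. This shows $g\le g^K$. As $g$ is continuous, the lower limit in \eqref{gK} is at least $g(\theta,p,k)$.

For the upper limit, choose increasing indices $n_K$ for which $g_{n_K,K}$ is within $1/K$ of $g^K$ at $(\theta,p_K,k_K)$. Choose a point $(\theta'_K,p'_K,k'_K)$ that attains the supremum in \eqref{supconv} up to $1/K$, and let $d_K$ be its distance from $(\theta,p_K,k_K)$. Then
\begin{equation}\label{nearopt}
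g^K(\theta,p_K,k_K)\le g_{n_K}(\theta'_K,p'_K,k'_K)-Kd_K+2/K .
\end{equation}
The left-hand side is bounded below and $g_{n_K}\le\sup\kappa$, so $d_K\to0$. Hence $\theta'_K\to\theta$, and $\psi_K=p'_K+k'_K$ satisfies $\psi_K\ge p_-$ and $\psi_K\lto(p,k)$. Since $\rho$ is the identity near $\mathcal J$, Lemma~\ref{lem:sup} gives $\rho(\psi_K)\lto(p,k)$ as well. From $\rho(\psi_K)\le\psi_K$ and \eqref{gcons} we get
\[
g_{n_K}(\theta'_K,p'_K,k'_K)\le\Delta^{-1}\big\{\Psi_{n_K}(\theta'_K,\psi_K)-G_{n_K}\rho(\psi_K)\big\}\to g(\theta,p,k).
\]
Together with \eqref{nearopt} this proves \eqref{gK}.

\medskip
\emph{Step 4: the limit $K\to\infty$.}
Let $P=\inf_KP^K$. The limit of a uniformly bounded increasing sequence of c\`adl\`ag supermartingales is a.s.\ c\`adl\`ag (Dellacherie \& Meyer (1982), Theorem VI.18). Applied to $-P^K_t-ct$, this shows that $P$ is c\`adl\`ag. By Step 2 and bounded convergence, $P_t+ct$ and $1/P_t+ct$ are submartingales.

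Let $\tau$ be a predictable time with values in $(0,T]$. A L\'evy filtration is quasi-left-continuous, that is, $\F_{\tau-}=\F_\tau$. Hence a bounded submartingale has a non-negative jump at $\tau$. This applies to both $P$ and $1/P$, so $P_{\tau-}=P_\tau$. In the same way $P^K_{\tau-}=P^K_\tau$. The predictable processes $\inf_KP^K_{t-}$ and $P_{t-}$ thus agree at all predictable times, and by the section theorem they are indistinguishable. Almost surely, therefore, the upper semicontinuous functions
\[
t\mapsto(P^K_t-P_t)\vee(P^K_{t-}-P_{t-})
\]
decrease to zero on $[0,T]$. By Dini's theorem, $\sup_t|P^K_t-P_t|\to0$ a.s.

By Lemma~\ref{lem:energy}, $k^K$ converges in $\mathcal H^2$ to some $k$, and a.e.\ along a subsequence. Along it, Step 3 and Vitali's theorem show that $g^K(\theta,P^K,k^K)\to g(\theta,P,k)$ in $L^1(\td t\times\P)$. So $P^K\to P$ strongly, and $P$ has drift $g(\theta,P,k)$. By It\^o's formula and the definition of $g$, the process $\Lambda^{-1}(P)$ is a bounded solution of \eqref{bsde}.

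Finally, let $K(n)\to\infty$ so slowly that $P^{n,K(n)}\to P$ strongly, and put $\overline Y^n=\Lambda^{-1}(P^{n,K(n)})$. The three required properties follow from \eqref{order}, \eqref{twosided} and Lemma~\ref{lem:proc}(iii). \qed

\subsection{Necessity of the conditions}\label{ssec:nec}
We prove Theorem~\ref{thm:nec}. That (b) implies (a) follows from Proposition~\ref{prop:explicit}(ii) and Theorem~\ref{thm:suff}.

Assume now either (a) or the hypothesis of (ii). Two sequences approximating the same $F$ can be interleaved. The limit of $Y^n_0$, and under (a) that of $Y^n$, therefore depends only on $F$. This remains true for approximations given only along a subsequence, since they can be completed. In both cases we write $\mathcal E(F)$ for the limit of $Y^n_0$.

Taking $F^n=0$ shows that $f_n(0)$ converges, and under (a) the limit is $f(0)$. Subtracting these constants from the drivers changes the solutions by deterministic terms only. We may thus assume that $f_n(0)=0$. Then $\Phi_n$ preserves constants and $|\Phi_n(\varphi)|\le\|\varphi\|_\infty$.

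\medskip
\emph{Step 1: quadratic growth.}
We show that for every $R$ there is a $\gamma>0$ such that
\begin{equation}\label{necent}
\Phi_n(\varphi)\le\Ent_\gamma(\varphi)+\Delta\qquad\text{for all large $n$ and all }\|\varphi\|_\infty\le R .
\end{equation}
Suppose not. Then there are increasing indices $n_j$ and functions $\varphi_j$, with $\|\varphi_j\|_\infty\le R$, that violate \eqref{necent} for $\gamma=j$. Fix $j$, write $n=n_j$, and put $\eta=\varphi_j-\Phi_n(\varphi_j)$. We have
\[
|\eta|\le2R,\qquad\Phi_n(\eta)=0,\qquad G_ne^{j\eta}\le e^{-j\Delta}.
\]
Let $S_t=\sum_{t_i\le t}\eta(\xi^n_i)$ and $\tau=T\wedge\inf\{t:|S_t|\ge T/2\}$. By cash-additivity, $S_{\cdot\wedge\tau}$ is the solution with terminal value $S_\tau$, and it starts at $0$. On the grid, $\exp(j(S_t+t))$ is a supermartingale. On the event $\{S_\tau>-T/2\}$ we have $S_\tau+\tau\ge T/2$, so
\[
\P(S_\tau>-T/2)\le e^{-jT/2}.
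\]
The variables $S_\tau\vee(-T/2)$ therefore approximate the constant $-T/2$ as $j\to\infty$. By (M), their solutions have non-negative initial values. This contradicts $\mathcal E(-T/2)=-T/2$ and proves \eqref{necent}.

For $\|\varphi\|_\infty\le R$ we have $\Ent_\gamma(\varphi)\le G_n\varphi+C\Delta\|\varphi^\circ\|^2$, with $C$ depending on $\gamma$ and $R$. So \eqref{necent} and its counterpart for the reflected scheme give (Q).

\medskip
\emph{Step 2: running the recursion forwards.}
Let $y\in\R$, and let $h^n$ be $H_n$-valued discrete processes with $\|h^n_t\|_\infty\le B$. Let $V^n\in\Sm_n$ start at $y$ and have integrand $h^n$ and drift $f_n(h^n)$. Suppose that $V^n$ converges strongly to some $V\in\Sm$ with $|V|\le M$. We claim that $V$ is the strong limit of the solutions belonging to a sequence that approximates $V_T$.

Stop $V^n$ when $|V^n|$ first exceeds $M+1$. Its increments are values of $h^n-\Phi_n(h^n)$, so the stopped process is bounded by $M+1+2B$. By cash-additivity it solves \eqref{bsdelta} for its own terminal value. By Lemma~\ref{lem:proc}(ii), the probability that stopping occurs tends to zero. Uniform integrability of the drifts and of $\|h^n\|^2$ then shows that the stopped processes converge strongly to $V$, as claimed. In particular,
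\begin{equation}\label{value}
\mathcal E(V_T)=y .
\end{equation}

\medskip
\emph{Step 3: consistency.}
Let $\varphi_n\lto(y,h)$ be uniformly bounded. By (Q), the sequence $f_n(\varphi_n)=f_n(\varphi_n^\circ)$ is bounded. Let $c$ be its limit along a subsequence. Put $\tau=T\wedge\inf\{t:|I_t(h)|\ge1\}$, so that $\tau>0$ a.s. By Lemma~\ref{lem:proc}(i) and rounding, there are $\{0,1\}$-valued discrete processes $\beta^n$ converging to $1_{[0,\tau]}$ in measure. Step 2 applies to $h^n=\beta^n\varphi_n^\circ$, with the bounded limit
\[
V_t=I_{t\wedge\tau}(h)-c\,(t\wedge\tau).
\]
Under (a), $V$ must be a solution of \eqref{bsde}, which forces $c=f(h)$. In case (ii), \eqref{value} gives $\mathcal E(I_\tau(h)-c\tau)=0$. By strict monotonicity this determines $c$ as a function of $h$, which we take as the definition of $f(h)$. By Lemma~\ref{lem:sup}(ii), $f$ is then defined on all of $H^\infty$. In both cases (C) holds, and $f(0)=0$.

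\medskip
\emph{Step 4: uniqueness.}
Let $(Y,h)$ be a solution with $|Y|\le M$, so that $|h|_\infty\le2M$. Take $\tilde h^n\to h$ as in Lemma~\ref{lem:proc}(i). Put $h^n=\Lambda(\tilde h^n)^\circ$, where $\Lambda$ is now a bounded regular function equal to the identity near $[-2M,2M]$. By Lemma~\ref{lem:sup} and Vitali's theorem, $h^n\to h$ in $L^2$. By (C) and (Q), $f_n(h^n)\to f(h)$ in $L^1$. Step 2 now shows that \emph{every bounded solution is the strong limit of discrete solutions whose terminal values approximate its own}. Under (a) this limit depends only on $F$, and uniqueness follows.

In case (ii) we learn that $Y_0=\mathcal E(Y_T)$ for every bounded solution. Let $Y$ and $Y'$ be solutions with terminal value $F$, obtained from sequences $(F^n)$ and $(F'^n)$. Proposition~\ref{prop:barrier}, applied to $F^n\vee F'^n$, together with (M) yields a bounded solution $\overline Y\ge Y\vee Y'$ with terminal value $F$. Since $f(0)=0$, a solution stopped at time $t$ is again a solution. Hence
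\[
\mathcal E(\overline Y_t)=\overline Y_0=\mathcal E(F)=Y_0=\mathcal E(Y_t).
\]
Strict monotonicity gives $\overline Y_t=Y_t$, and likewise $\overline Y_t=Y'_t$. Thus (b) holds. \qed

\section{Examples}\label{sec:ex}
In applications, uniqueness usually follows from the linearization argument of Hu {\em et al.}~(2005) and Morlais (2009). We recall it in the form we need.

\begin{lemma}\label{lem:uniq}
Let $f$ satisfy Assumption~\ref{A}. Suppose that for every $R$ there is a $C$ such that, on $\{|y|,|h|_\infty,|h'|_\infty\le R\}$, the driver is $C$-Lipschitz in $y$ and
\[
f(\theta,y,h)-f(\theta,y,h')\le\langle\lambda,h-h'\rangle .
\]
Here $\lambda=(\lambda^z,\lambda^u)\in H$ is a Borel function of $(\theta,y,h,h')$ with $\|\lambda\|\le C(1+\|h\|+\|h'\|)$ and $1/C\le1+\lambda^u\le C$. Then bounded solutions are unique.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:explicit}(i), Lemma~\ref{lem:ent} and \eqref{entlim}, we have $f\le q_\gamma+C$ on each set $\{|y|,|h|_\infty\le R\}$, for suitable $\gamma$ and $C$. For a bounded solution $Y$, the drift of $e^{\gamma Y}$ is thus bounded above. It\^o's formula for its square shows that $\E[\int_\tau^T\|h\|^2\td t\,|\F_\tau]$ is bounded uniformly over stopping times $\tau$.

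Along two solutions $Y$ and $Y'$ with the same terminal value, $I(\lambda)$ is therefore a BMO martingale whose jumps are bounded away from $-1$. By Kazamaki (1979), its stochastic exponential is a uniformly integrable martingale, and so defines an equivalent probability. Write $f(\theta,Y,h)-f(\theta,Y',h)=b\,(Y-Y')$ with $b$ bounded. Under the new probability, $e^{\int_0^\cdot b\,\td s}(Y-Y')$ is a bounded submartingale that vanishes at $T$. Hence $Y\le Y'$, and equality follows by symmetry.
\end{proof}

\subsection{Utility maximization under constraints}
Suppose that the steps $\xi^n_i$, interpreted as asset returns, are bounded uniformly in $n$. Let $\mathcal C\subset\R^d$ be non-empty and compact, but not necessarily convex. An investor with exponential utility and risk aversion $r>0$ holds the claim $F^n$ and chooses positions in $\mathcal C$. By dynamic programming, the optimal certainty equivalent is the solution of the monotone scheme
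\[
\Phi_n(\varphi)=\max_{\pi\in\mathcal C}\Ent_{-r}(\varphi+l_\pi),\qquad l_\pi(x)=\pi\cdot x .
\]
On the supports of all $G_n$, the function $l_\pi$ agrees with an element of $\D$. The Jensen and Cauchy--Schwarz inequalities give
\[
\Ent_{-2r}(\varphi)-C\Delta\le\Phi_n(\varphi)\le G_n\varphi+C\Delta,
\]
so (Q) holds. Put $h^\pi=(\sigma^\top\pi,l_\pi)$ and $\mu=\E X_T/T$. If $\pi_n\to\pi$, then $l_{\pi_n}\lto(0,h^\pi)$ and $\nu_n(l_{\pi_n})\to\pi\cdot\mu$. By \eqref{entlim} and compactness, (C) holds with
\begin{equation}\label{util}
f(h)=\max_{\pi\in\mathcal C}\big\{\pi\cdot\mu+q_{-r}(h+h^\pi)\big\}.
\end{equation}
Let $\pi$ be a Borel selection of a maximizer at $h$. By concavity of $q_{-r}$, Lemma~\ref{lem:uniq} applies with $\lambda=\big(-r(z'+\sigma^\top\pi),\,e^{-r(u'+l_\pi)}-1\big)$.

The optimal certainty equivalents, and with them the indifference prices, thus converge for all bounded claims and all approximating sequences. By \eqref{phiconv}, the distance from the optimal discrete positions to the set of maximizers in \eqref{util} at $h_t$ tends to zero in $\td t\times\P$-measure.

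\subsection{Iterated zero-utility premiums}
Let $\ell$ be smooth, with $\ell'>0$, $\ell(0)=0$ and $\ell'(0)=1$. It need be neither convex nor concave. Let $\Phi_n(\varphi)$ be the number $p$ that solves $G_n\ell(\varphi-p)=0$. This scheme is monotone and cash-additive. For $\|\varphi\|_\infty\le R$ we have $|G_n\ell(\varphi^\circ)|\le C\Delta\|\varphi^\circ\|^2$, and $\ell'$ is bounded away from zero on $[-2R,2R]$. This gives (Q). Lemma~\ref{lem:sup}, applied to $\varphi_n-\Phi_n(\varphi_n)\lto(0,h)$, gives (C) with
\[
f(z,u)=\tfrac12\ell''(0)|z|^2+\int(\ell(u)-u)\,\td\nu .
\]
Lemma~\ref{lem:uniq} applies with $\lambda^z=\frac12\ell''(0)(z+z')$ and $1+\lambda^u=\int_0^1\ell'(u'+s(u-u'))\,\td s$. The iterated premiums therefore converge for all bounded measurable claims. In the limit, Brownian risk is priced through $\ell''(0)$ alone, while jump risk depends on the whole function $\ell$.

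\subsection{Uniqueness is not automatic}
Let $X=W$ be one-dimensional and $f(z)=z^2\sin^2(\pi z/2)$. By Proposition~\ref{prop:explicit} there are autonomous cash-additive schemes satisfying (M), (Q) and (C). We show that uniqueness fails, so that none of them satisfies (a). Let
\[
Y_t=\int_0^tZ\,\td W,\qquad Y'_t=\frac1{16}-\int_0^t(Z')^2\,\td s+\int_0^tZ'\,\td W,\qquad V=\frac{1-Y^2}8-(Y'-Y).
\]
The integrands are defined recursively. Put $\tau_2=0$. For $j\ge2$, let $Z=2j$ from $\tau_j$ until the first time $\tau_{j+1}\ge\tau_j$ at which $(T-t)^{-1}\vee2V_t^{-1/2}\ge2j$. Let $Z'$ be an odd integer nearest to $(1-Y/4)Z$. From the first time $\tau$ at which $Y'=Y$, set $Z=Z'=0$.

Let $\tau_\infty=\lim_j\tau_j$. Before $\tau\wedge\tau_\infty$ we have $V>0$ and $Y'>Y$. Hence $|Y|<1$, $V<1/8$ and $Z/2\le Z'\le2Z$. Moreover,
\[
\td V=\big((Z')^2-Z^2/8\big)\,\td t+\big((1-Y/4)Z-Z'\big)\,\td W .
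\]
The $\td t$-coefficient is at least $Z^2/8\ge1/(2V)$, and the $\td W$-coefficient has modulus at most $1$. So $-\log V$ is a positive local supermartingale, and $V$ stays bounded away from zero a.s. On $\{\tau\ge\tau_\infty\}$ we must then have $\tau_\infty=T$ and $\int_0^TZ^2\,\td t\ge\int_0^T(T-t)^{-2}\,\td t=\infty$. Since $Y$ is a bounded martingale, this event is null.

Thus $Y_T=Y'_T$. As $f(Z)=0$ and $f(Z')=(Z')^2$, both processes are bounded solutions of the same BSDE, and $Y_0\ne Y'_0$.

\appendix
\section{Proof of Proposition~\ref{prop:lip}}\label{app:lip}
We may take $L\ge1$. The limit equation has a unique square-integrable solution $(P,k)$ by Tang \& Li (1994). Its drift $a=g(\theta,P,k)$ lies in $L^2(\td t\times\P)$. By Lemma~\ref{lem:proc}(i), choose discrete processes $\tilde a^n\to a$ and $\tilde k^n\to k$ in $L^2$. Let $\tilde P^n\in\Sm_n$ have the triplet $(P_0,\tilde a^n,\tilde k^n)$. Then $\tilde P^n\to P$ strongly, and by Lemma~\ref{lem:proc}(ii), $\tilde P^n_t\to P_t$ in $L^2$, boundedly in $t$. The residual
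\[
r^n=\tilde a^n-g_n\big(\theta^n,\tilde P^n-\Delta\tilde a^n,\tilde k^n\big)
\]
tends to zero in measure. Its squares are uniformly integrable, so $r^n\to0$ in $L^2$.

Let $(P^n,k^n)$ be the discrete solution. Put
\[
D_i=P^n_{t_i}-\tilde P^n_{t_i},\qquad\mu_i=\E[D_{i+1}|\F^n_{t_i}],\qquad s_i=\|k^n_{t_i}-\tilde k^n_{t_i}\|,
\]
and let $b_i$ be the difference of the two drifts at $t_i$. Then
\[
D_i=\mu_i+\Delta b_i,\qquad|b_i|\le L|\mu_i|+Ls_i+|r^n_{t_i}|,\qquad\E[D_{i+1}^2|\F^n_{t_i}]=\mu_i^2+\Delta s_i^2 .
\]
With $c=12L^2$ and $\Delta\le1/c$,
\[
D_i^2\le(1+c\Delta)\mu_i^2+\frac{2\Delta}cb_i^2\le(1+c\Delta)\mu_i^2+\frac\Delta2\big(\mu_i^2+s_i^2+|r^n_{t_i}|^2\big).
\]
It follows that
\[
\E D_i^2+\tfrac\Delta2\,\E s_i^2\le\big(1+(c+1)\Delta\big)\E D_{i+1}^2+\Delta\,\E|r^n_{t_i}|^2 .
\]
Since $D_n\to0$ in $L^2$, Gronwall's lemma gives $\max_i\E D_i^2+\Delta\sum_i\E s_i^2\to0$. Then also $\Delta\sum_i\E b_i^2\to0$, and therefore $\|P^n-\tilde P^n\|_*\to0$. \qed

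\section{Proof of Proposition~\ref{prop:explicit}}\label{app:explicit}
\begin{proof}[Proof of part (i)]
Let $\Phi_n$ be the explicit scheme. With $\chi$ ranging over the non-negative elements of $L^\infty(G_n)$, set
\[
\Phi^-_n(\theta,\varphi)=\inf_\chi\Phi_n(\theta,\varphi+\chi),\qquad\Phi^+_n(\theta,\varphi)=\sup_\chi\Phi_n(\theta,\varphi-\chi).
\]
These maps are monotone and enclose $\Phi_n$. They are semicontinuous on the sets $\Theta\times\{\|\varphi\|_\infty\le R\}$, hence Borel. They are autonomous and cash-additive if $f$ depends only on $h$. By reflection it suffices to check (Q) and (C) for $\Phi^-_n$, whose driver is
\[
f^-_n(\theta,\varphi)=\inf_\chi\big\{\nu_n(\chi)+f_n(\theta,\varphi+\chi)\big\}.
\]
As $|f_n|\le L_n$, only those $\chi$ with $\nu_n(\chi)\le2L_n$ matter. For such $\chi$,
\[
\Pi_n(\varphi+\chi)^\circ=\Pi_n\varphi^\circ+(0,u_n(\chi))+v,\qquad v=\big(\nu_n(w_n\chi),\,-(G_n\chi)\,u_n(1)\big).
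\]
Here $u_n(\chi)\ge0$ and $\int u_n(\chi)\,\td\nu\le\nu_n(\chi)$. Assumption~\ref{A}(iii) is preserved by truncation, so
\[
\nu_n(\chi)+f_n(\theta,\varphi+\chi)\ge\big[f(\theta,\,G_n\varphi+G_n\chi,\,\Pi_n\varphi^\circ+v)\big]_{L_n}.
\]
Since $\|u_n(1)\|_{L^2(\nu)}\le\Delta^{-1/2}$, we have
\[
G_n\chi\le2L_n\Delta,\qquad|v|_\infty\le2L_n\Delta,\qquad\|v\|\le2L_n\big(\|w_n\|_\infty+\sqrt\Delta\big).
\]
These bounds do not depend on $\theta$, $\varphi$ or $\chi$, and they tend to zero. Thus $f^-_n(\theta,\varphi)$ is at most the value of $[f]_{L_n}$ at $(\theta,G_n\varphi,\Pi_n\varphi^\circ)$, and at least its infimum over uniformly vanishing perturbations of that point. Property (C) now follows from Assumption~\ref{A}(i) and the properties of $\Pi_n$. Property (Q) follows from Assumption~\ref{A}(ii), with $2\alpha+1$ in place of $\alpha$.
\end{proof}

\begin{proof}[Proof of part (ii)]
By Lemma~\ref{lem:sup}(ii), each $(y,h)\in\R\times H^\infty$ is the limit of a sequence $\varphi_n$ with $\|\varphi_n\|_\infty\le|y|+|h|_\infty+1$. Passing to the limit in (Q) gives Assumption~\ref{A}(ii).

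Let $(\theta_j,y_j,h_j)\to(\theta,y,h)$ with $\sup_j|h_j|_\infty<\infty$. Choose increasing indices $n_j$ and uniformly bounded $\varphi_j\in L^\infty(G_{n_j})$ such that $(G_{n_j}\varphi_j,\varphi_j^\circ)$ is within $1/j$ of $(y_j,h_j)$, and $f_{n_j}(\theta_j,\varphi_j)$ is within $1/j$ of $f(\theta_j,y_j,h_j)$. Then $\varphi_j\lto(y,h)$, and (C) gives Assumption~\ref{A}(i).

Finally, let $\chi\in\D$ be non-negative and vanish near $0$. By (M), $f_n(\theta,\varphi_n)\le\nu_n(\chi)+f_n(\theta,\varphi_n+\chi)$. In the limit,
\[
f(\theta,y,z,u)\le\nu(\chi)+f(\theta,y,z,u+\chi).
\]
A bounded integrable function $u'-u\ge0$ is a limit in $L^1(\nu)$ and $L^2(\nu)$ of uniformly bounded functions $\chi$ of this kind. Continuity gives Assumption~\ref{A}(iii), which is trivial when $u'-u$ is not integrable.
\end{proof}

\end{document}
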